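\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\one}{\mathbf{1}}

\title{The Limits of Price Discrimination Under Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a producer who sets prices after observing an $\eps$-differentially private signal of each consumer's value, and we ask which pairs of consumer and producer utilities such signals can generate. Without privacy the answer is the surplus triangle of Bergemann, Brooks, and Morris. We determine the exact worst-case cost of privacy at its consumer-optimal corner. For every market and every $\eps$, an explicit mechanism holds the producer to the monopoly profit $\pi^*$, raises nobody's price, and leaves consumers within $\pi^*e^{-\eps}\ln(1+e^{\eps}(1-q^*)/q^*)$ of that corner, where $q^*$ is the monopoly quantity. No smaller bound holds for any $\eps$, $\pi^*$, and $q^*$. The mechanism is exactly optimal in power-law markets, and in every smooth market when $\eps$ is small. We also find the producer's maximum utility in every market, and we describe the whole utility set at both ends of the privacy scale. As $\eps$ grows, it approaches the triangle at the sharp rate $e^{-\eps/2}$. As $\eps$ vanishes, it converges after rescaling to an explicit convex set that is the same for all smooth markets.
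\end{abstract}

\section{Introduction}

A seller who knows something about her customers can charge them different prices. This raises her profit, and it can also bring into the market people whom a single price would exclude. Whether consumers gain or lose depends on what she knows.

Privacy protection limits what she can know. Its leading formal standard is differential privacy \citep{DMNS}, which requires that a change in one person's data alter the probability of any output by at most a factor $e^\eps$. A regulator who chooses $\eps$ therefore decides which forms of price discrimination remain possible, including those that benefit consumers.

The benchmark is due to \citet{BBM}. Let $W$ be the surplus from efficient trade and $\pi^*$ the profit from the best uniform price. They show that market segmentation can generate exactly those pairs of consumer and producer utilities that lie in the triangle with vertices
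\[
T=(0,\pi^*),\qquad Q=(0,W),\qquad R=(W-\pi^*,\pi^*).
\]
At $R$, everybody buys and the entire gain goes to consumers. The segmentations that reach $R$ are far from private, since a high price reveals with certainty that the consumer's value is not low.

\citet{FJMM} asked what becomes of the triangle under a privacy constraint. They fix one mechanism, which replaces a segment's value distribution by a uniformly random one with some probability, and they give the producer a uniform prior over distributions. The resulting utility set is the projection of a polytope. We take up their question with differential privacy of individual values as the constraint, and we leave the mechanism free:
\begin{quote}
\textit{Which pairs of consumer and producer utilities can be generated by some $\eps$-differentially private segmentation, and how close to $R$ can consumers get?}
\end{quote}

First, and this is our main result, we show how much of the outcome $R$ survives. Each market has an explicit price floor $p_\eps$ below which no private segmentation can push the producer. We construct a private mechanism under which every consumer above the floor buys with probability at least $e^{-\eps/(e^\eps-1)}$, nobody is charged more than the uniform monopoly price, and the producer earns exactly $\pi^*$. In every market it delivers at least this fraction of the largest gain that a private segmentation can give consumers. The fraction always exceeds $1/e$, and it is $0.85$ at $\eps=3$ and $0.96$ at $\eps=5$. Its shortfall from $R$ is at most
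\begin{equation}\label{eq:psi}
\psi_\eps:=\pi^*e^{-\eps}\ln\Big(1+e^\eps\,\frac{1-q^*}{q^*}\Big),
\end{equation}
where $q^*$ is the quantity sold under uniform pricing. For every $\eps$, $\pi^*$, and $q^*$, there are markets in which every private segmentation falls short by an amount arbitrarily close to $\psi_\eps$. These results need no regularity assumption. We then give a condition under which the mechanism is exactly consumer-optimal.

Second, we solve the producer's problem in every market. Her maximum utility is the supremum over a simple class of mechanisms, which divide the values into intervals and report the interval by randomized response.

Third, we describe the whole utility set when privacy is weak and when it is strong. This yields the following insights.

\emph{Insight 1:} Weak privacy costs the producer much more than it costs consumers. For values in $[0,1]$ with a bounded density, the producer's maximum utility falls by an amount of order $e^{-\eps/2}$. The consumers' maximum falls by $O(\eps e^{-\eps})$.

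\emph{Insight 2:} Weak privacy is cheap insurance for consumers. In the same markets, their minimum utility rises by an amount of order $e^{-\eps/2}$, which for large $\eps$ far exceeds the fall in their maximum.

\emph{Insight 3:} Under strong privacy, the choice of mechanism matters mostly to consumers. In a smooth market it can move their utility up or down by an amount of order $\eps$, while the producer gains at most order $\eps^2$. After rescaling, the triangle is replaced by a dome whose shape does not depend on the market (Figure~\ref{fig:dome}).

On the technical side, privacy constrains likelihood ratios, and the usual decomposition into equal-revenue markets does not control them. We iron the demand curve as a function of the \emph{reciprocal} of the price. This assigns each consumer a single index, and dividing the market by that index gives a measure on which all the relevant prices earn the same revenue. The design problem then reduces to choosing a random perturbation of the index, and one perturbation works for all markets.

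\subsection{Related work}

The closest papers are \citet{BBM} and \citet{FJMM}. We use the equal-revenue markets of the former and a variant of the ironing of \citet{Myerson}. \citet{STZ} give closed-form constructions of $T$ and $R$ without privacy. Our model does not contain that of \citet{FJMM}, whose producer does not know the aggregated market. In their model privacy can push the producer below $\pi^*$, and its effects need not be monotone. Our producer knows the market, so our utility sets are nested subsets of the triangle. Other limits on segmentation include noisy data \citep{CDHW}, a bounded number of signals \citep{DKQ}, and voluntary disclosure \citep{ALV}.

Our paper also belongs to the literature on private information design. \citet{SY} characterize signals that are independent of a protected characteristic and apply them to pricing. \citet{KM} show that with several buyers the whole triangle survives if the public signal need only be independent of each single value, because the seller can decode it from the other buyers' reports. Differential privacy rules out such decoding. \citet{KOV} show that, for a broad class of objectives, optimal locally private mechanisms have likelihoods at two levels. \citet{SchY} and \citet{PWXZ} study information design under differential privacy, and \citet{XZ} characterize the most informative signals that satisfy such constraints. These results supply general geometric and linear programming descriptions of feasible signals. To our knowledge, they do not determine the welfare limits of pricing, and Theorems~\ref{thm:main}--\ref{thm:strong} are new.

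Section~\ref{sec:model} sets up the model. Section~\ref{sec:two} treats two values and Section~\ref{sec:general} treats general markets. Section~\ref{sec:conclusion} concludes, and the Appendix contains the proofs.

\section{Model}\label{sec:model}

A producer with zero cost faces a unit mass of consumers. A consumer buys one unit if her value is at least the price. Throughout, $\eps>0$ and
\[
\Lambda:=e^\eps,\qquad \kappa:=\frac1{\Lambda-1}.
\]

\paragraph{Markets:} The aggregated market is a distribution $F$ of values on $[0,\infty)$ with mean $W\in(0,\infty)$. It may be discrete, continuous, or neither. Demand is $D(p):=F([p,\infty))$ and revenue is $\Rev(p):=pD(p)$. Revenue is upper semicontinuous and vanishes at $0$ and $\infty$, so it has a maximum $\pi^*>0$. Let $p^*$ be the smallest maximizer and $q^*:=D(p^*)$. Under uniform pricing at $p^*$, consumers obtain $U_c^0:=\E[(v-p^*)_+]$.

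\paragraph{Privacy mechanism:} A segmentation assigns a consumer with value $v$ to a random segment $s\sim\M(\cdot\mid v)$ in a standard Borel space.

\begin{definition}
A segmentation is \emph{$\eps$-private} if $\M(B\mid v)\le\Lambda\,\M(B\mid v')$ for all values $v,v'$ and all measurable sets $B$.
\end{definition}

This is local differential privacy \citep{KLNRS}. It also covers two settings that may look more general. If the mechanism reads a richer personal record and is private in that record, averaging over records shows that it is private in the value. If a platform releases an $\eps$-differentially private function of a database of independent consumers, then the release, together with all the other records, is an $\eps$-private signal of any one consumer's value.

We work with the following standard representation \citep[compare][]{KOV}.

\begin{lemma}\label{lem:rep}
Up to an $F$-null set of values, the $\eps$-private segmentations are exactly those of the form
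\[
\M(ds\mid v)=h_s(v)\,m(ds),\qquad 1\le h_s(v)\le\Lambda,\qquad \int h_s(v)\,m(ds)=1,
\]
where $m$ is a finite measure and $h$ is jointly measurable.
\end{lemma}

\paragraph{Optimal pricing rules:} The producer knows $F$ and $\M$ and observes $s$. Up to a constant factor, her demand in segment $s$ is $D_s(p):=\int_{[p,\infty)}h_s\,dF$. She charges a price $p_s$ that maximizes $pD_s(p)$, and we write $\pi_s$ for the maximum. As in \citet{BBM}, every way of breaking ties is allowed. Random tie-breaking can be included in the label $s$. We often use the inequalities
\begin{gather}
\pi^*\le\pi_s\le\Lambda\pi^*,\label{eq:range}\\
D_s(p_s)-D_s(x)\ge\pi_s\Big(\frac1{p_s}-\frac1x\Big)\qquad\text{for }x>p_s.\label{eq:obey}
\end{gather}
The first follows from $D\le D_s\le\Lambda D$, and the second from $xD_s(x)\le\pi_s$.

\paragraph{Formulating our goal:} The utilities of consumers and of the producer are
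\[
U_c:=\iint(v-p_s)_+\,h_s(v)\,F(dv)\,m(ds),\qquad U_p:=\int\pi_s\,m(ds).
\]
We study the set $\mathcal S_\eps$ of pairs $(U_c,U_p)$ generated by $\eps$-private segmentations and optimal pricing rules. It is convex, because one can randomize publicly among mechanisms. It lies in the triangle $TQR$, because the producer can always charge $p^*$.

\section{Limits under differential privacy: the case of $K=2$}\label{sec:two}

Suppose there are two values $0<v_1<v_2$, and let $\alpha^*\in(0,1)$ be the share of $v_2$. Assume that $\alpha^*v_2>v_1$, so that uniform pricing excludes the low value. Define
\[
u:=\frac{(1-\alpha^*)v_1}{\alpha^*(v_2-v_1)}\in(0,1).
\]
This is the revenue that a price cut wins from new customers, divided by the revenue that it loses on existing ones.

\begin{proposition}\label{prop:two}
If $u<1/\Lambda$, then $\mathcal S_\eps=\{(0,\pi^*)\}$. Otherwise, $\mathcal S_\eps$ is the triangle whose vertices are $(0,\pi^*)+\alpha^*(v_2-v_1)z$ for
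\[
z=(0,0),\qquad z=\Big(\frac1{\Lambda+1},\frac{u\Lambda-1}{\Lambda+1}\Big),\qquad z=\Big(\frac{u(\Lambda-1)}{\Lambda-u},0\Big).
\]
\end{proposition}

This is a simple consequence of the fact that, with two states, privacy confines the posterior to an interval \citep{PWXZ}. It shows that privacy excludes consumers in two ways. If $u<1/\Lambda$, no private signal can justify a price cut, and all low-value consumers are lost. If $u\ge1/\Lambda$, a price cut is possible, but some low-value consumers must still be sent to the high-price segment so that it does not reveal too much.

With many values, each additional price creates another segment in which everybody must appear with positive probability. One might expect these errors to accumulate with the number of values. We show next that they can be bounded independently of that number.

\section{Limits under differential privacy: the general case}\label{sec:general}

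\subsection{How much of the consumer-optimal outcome survives?}

We first extend the index $u$ to an arbitrary market. For $t\in(0,1]$, let $p(t)$ be the smallest maximizer over $p>0$ of
\begin{equation}\label{eq:pt}
D(p)-\frac{t\pi^*}{p}.
\end{equation}
Define the \emph{price floor}, the \emph{index}, and the \emph{truncated index} by
\[
p_\eps:=p(1/\Lambda),\qquad u(v):=\sup\{t\in(0,1]:p(t)\le v\},\qquad w(v):=\max\{u(v),1/\Lambda\},
\]
where $\sup\emptyset=0$. If $F$ has a density $f$ and $v^2f(v)$ is increasing below $p^*$, then $u(v)=v^2f(v)/\pi^*$ there. This is the ratio of $f$ to the equal-revenue density $\pi^*/v^2$. In general, $u$ is an ironed version of this ratio, capped at one. With two values, $u(v_1)$ is the number $u$ of Section~\ref{sec:two}.

\begin{lemma}\label{lem:index}
The function $p(t)$ is well defined, nondecreasing, and left-continuous, and $p(1)=p^*$. Hence $p(t)\le v$ if and only if $t\le u(v)$. Moreover,
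\[
N(p):=\int_{[p,\infty)}\frac{F(dv)}{w(v)}\le\frac{\pi^*}{p}\qquad\text{for all }p>0,
\]
with equality at $p=p(t)$ for every $t\in[1/\Lambda,1]$.
\end{lemma}

Our mechanism releases a noisy version of the truncated index.

\begin{definition}\label{def:mech}
The mechanism $\M^\star$ has segments $t\in[1/\Lambda,1]$. Its measure $m$ has an atom of mass $\Lambda^{-1-\kappa}$ at $1/\Lambda$ and density $\kappa t^{\kappa-1}$ on $(1/\Lambda,1]$. Its likelihoods are
\[
h_t(v):=\begin{cases}\Lambda t/w(v)&\text{if }t\le w(v),\\ 1&\text{if }t>w(v).\end{cases}
\]
Segment $t$ is priced at $p(t)$.
\end{definition}

Let $G_\eps:=\E[v\,\one(p_\eps\le v<p^*)]$ be the surplus that uniform pricing wastes above the floor.

\begin{theorem}\label{thm:main}
Fix any market and any $\eps>0$.
\begin{enumerate}
\item[(i)] Under every $\eps$-private segmentation, all prices are at least $p_\eps$. Consequently $U_c\le U_c^0+G_\eps$.
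\item[(ii)] The mechanism $\M^\star$ is $\eps$-private and $p(t)$ is optimal in segment $t$. No price exceeds $p^*$, the producer earns exactly $\pi^*$, and a consumer with $v\ge p_\eps$ buys with probability $u(v)^\kappa$. Consequently
\[
U_c=U_c^0+\E\big[v\,u(v)^\kappa\,\one(p_\eps\le v<p^*)\big]\ \ge\ U_c^0+e^{-\eps/(e^\eps-1)}\,G_\eps .
\]
\item[(iii)] Under $\M^\star$, we have $U_c\ge W-\pi^*-\psi_\eps$, with $\psi_\eps$ as in \eqref{eq:psi}. This bound is exact: for all $p^*>0$ and $q^*\in(0,1)$, among markets with this monopoly price and quantity,
\[
\sup_F\Big(W-\pi^*-\sup_{(U_c,U_p)\in\mathcal S_\eps}U_c\Big)=\psi_\eps .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{\textit{Proof sketch:}} To sustain a price below $p_\eps$, a segment would have to overweight some values by more than a factor $\Lambda$. This gives (i). Under $\M^\star$, segment $t$ is a multiple of the reweighted market $F/w$, with some consumers below $p(t)$ removed. By Lemma~\ref{lem:index}, both $p(t)$ and $p^*$ are optimal in it, so the producer gains nothing. The measure $m$ is chosen so that the likelihoods integrate to one for every value of $w$. Finally, a consumer fails to buy with probability at most $1/(\Lambda w(v))$. The excluded consumers are therefore dominated by $1/\Lambda$ times an equal-revenue market, and integrating this bound gives $\psi_\eps$. The worst markets are those in which the floor equals $p^*$. $\square$

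\begin{corollary}\label{cor:unit}
Over markets with values in $[0,1]$, the worst-case cost of privacy to consumers is exactly
\[
e^{-\eps}\sup_{0<q<1}q\ln\Big(1+e^\eps\,\frac{1-q}{q}\Big).
\]
This is at most $(\eps+1/e)e^{-\eps}$, and it equals $(1+o(1))\,\eps e^{-\eps}$ as $\eps\to\infty$.
\end{corollary}

\subsection{When is the mechanism exactly optimal?}

The mechanism $\M^\star$ is not the best one in every market. With two values, for example, Proposition~\ref{prop:two} does better. The next result gives a condition for exact optimality.

\begin{theorem}\label{thm:exact}
Suppose that $F$ has a density $f$ on $[p_\eps,p^*]$, and that $v^2f(v)/\pi^*$ is continuously differentiable and strictly increasing on this interval and equals one at $p^*$. Then $u(v)=v^2f(v)/\pi^*$ on this interval. Let
\[
P(v):=\frac{\kappa}{u(v)^{1+\kappa}}\int_{p_\eps}^v u(x)^{1+\kappa}\,\frac{dx}{x}.
\]
If $v^2P'(v)$ is nonnegative and nonincreasing on $[p_\eps,p^*]$, then $\M^\star$ maximizes both consumer utility and total surplus over all $\eps$-private segmentations.
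\end{theorem}

In such markets the main conclusion of \citet{BBM} survives privacy: the largest feasible total surplus can be reached while the producer gains nothing. We call a market \emph{smooth} if it satisfies the following assumption.

\begin{assumption}\label{ass:smooth}
The monopoly price is unique, $F$ has a twice continuously differentiable density near $p^*$, and $c:=-\Rev''(p^*)>0$.
\end{assumption}

\begin{corollary}\label{cor:exact}
The conclusion of Theorem~\ref{thm:exact} holds for every $\eps$ if $F([0,v])=v^a$ on $[0,1]$ with $a>0$. It holds in every smooth market for all sufficiently small $\eps$.
\end{corollary}

\begin{example}
\textup{For uniform values on $[0,1]$, we have $u(v)=4v^2$ below $p^*=1/2$, and $p_\eps=e^{-\eps/2}/2$. The largest consumer utility under $\eps$-privacy is
\[
\frac18+\frac18\big(1-e^{-\eps}\big)\big(1-e^{-\eps e^\eps/(e^\eps-1)}\big).
\]
It rises from the uniform-pricing level $1/8$ to the non-private level $1/4$.}
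\end{example}

\subsection{What is best for the producer?}

Given prices $0\le p_1\le\dots\le p_k$, put $p_{k+1}=\infty$ and give the label $j$ to the values in $[p_j,p_{j+1})$. Values below $p_1$ get the label $1$. \emph{Interval randomized response} reports the true label with probability $\Lambda/(k+\Lambda-1)$ and each other label with probability $1/(k+\Lambda-1)$. This is the $k$-ary form of the mechanism of \citet{Warner}, and it is $\eps$-private.

\begin{theorem}\label{thm:producer}
In every market, the supremum of $U_p$ over $\mathcal S_\eps$ equals its supremum over interval randomized responses, which is
\begin{equation}\label{eq:producer}
\sup_{k\ge1}\ \sup_{p_1\le\dots\le p_k}\ 
\frac{\sum_{j=1}^k\Rev(p_j)+(\Lambda-1)\sum_{j=1}^kp_j\big(D(p_j)-D(p_{j+1})\big)}{k+\Lambda-1}.
\end{equation}
\end{theorem}

Finer intervals extract more surplus when the report is true, but they make a true report less likely. With $k$ equal intervals in $[0,1]$, the two losses are of order $1/k$ and $k/\Lambda$. Balancing them gives the rate in the next theorem.

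\subsection{Varying the privacy parameter}

\paragraph{Weak privacy:} As $\eps$ grows, the whole triangle is recovered at a rate that is uniform over markets.

\begin{theorem}\label{thm:weak}
Suppose that values lie in $[0,1]$.
\begin{enumerate}
\item[(i)] Every point of the triangle $TQR$ is within $2e^{-\eps/2}$, in each coordinate, of a point of $\mathcal S_\eps$.
\item[(ii)] If $F$ has a density bounded by $B$, then every point of $\mathcal S_\eps$ satisfies
\[
W-U_p\ \ge\ U_c\ \ge\ \frac{(\pi^*)^2}{4B}\,e^{-\eps/2}.
\]
\end{enumerate}
\end{theorem}

Privacy thus removes a strip of width of order $e^{-\eps/2}$ along the edge $TQ$, where consumers get nothing. By Corollary~\ref{cor:unit}, it barely moves the corner $R$. This establishes Insights 1 and 2.

\paragraph{Strong privacy:} As $\eps$ vanishes, $\mathcal S_\eps$ shrinks to the point $(U_c^0,\pi^*)$. To describe its shape, define $\Psi$ on $[0,1-1/e]$ by
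\[
\Psi(x):=\frac12-x^2\quad\text{for }0\le x\le\frac12,\qquad
\Psi\Big(1-\frac{e^{\tau-1}}{1+\tau}\Big):=\frac{\tau^2}{2(1+\tau)}\quad\text{for }0\le\tau\le1,
\]
and let $\mathcal K:=\{(x,g):|x|\le1-1/e,\ 0\le g\le\Psi(|x|)\}$.

\begin{theorem}\label{thm:strong}
Suppose Assumption~\ref{ass:smooth} holds, and let $\sigma:=(q^*)^2/c$. As $\eps\to0$, the set
\[
\Big\{\Big(\frac{U_c-U_c^0}{\sigma\eps},\ \frac{U_p-\pi^*}{\sigma\eps^2}\Big):(U_c,U_p)\in\mathcal S_\eps\Big\}
\]
converges to $\mathcal K$ in Hausdorff distance.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=5.5]
\filldraw[fill=gray!30]
 plot[domain=0:1,variable=\s] ({1-exp(\s-1)/(1+\s)},{\s*\s/(2+2*\s)})
 -- plot[domain=0.5:-0.5,variable=\x] ({\x},{0.5-(\x)*(\x)})
 -- plot[domain=1:0,variable=\s] ({exp(\s-1)/(1+\s)-1},{\s*\s/(2+2*\s)}) -- cycle;
\draw[->] (-0.75,0)--(0.75,0) node[right]{Consumer gain $x$};
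\draw[->] (0,0)--(0,0.62) node[above]{Producer gain $g$};
\node[below] at (0.632,0){$1-1/e$};
\node[below] at (-0.632,0){$-(1-1/e)$};
\node[below] at (0,0){$0$};
\node[above right] at (0,0.5){$1/2$};
\end{tikzpicture}
\caption{The limit $\mathcal K$ of the rescaled utility set under strong privacy.}
\label{fig:dome}
\end{figure}

The market enters only through the scale $\sigma$. That the producer's gain is of second order is in the spirit of \citet{RS}. Consumers, in contrast, can gain or lose about $(1-1/e)\sigma\eps$. The top of the dome lies at $x=0$, so the producer's favorite mechanism has no first-order effect on them. The gain that she gives up by accepting the consumers' favorite mechanism is only about $\sigma\eps^2/2$.

\section{Conclusion}\label{sec:conclusion}

The consumer-optimal outcome of price discrimination is largely compatible with differential privacy. One explicit mechanism holds the producer to her monopoly profit in every market and attains the best possible worst-case loss for consumers. We have also found the producer's maximum utility and described the whole utility set under weak and strong privacy.

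We do not have a closed form for all of $\mathcal S_\eps$ in an arbitrary market at intermediate $\eps$. Outside the conditions of Theorem~\ref{thm:exact}, our results determine the consumers' best gain in a given market only up to the factor $e^{-\eps/(e^\eps-1)}$. Closing this gap, allowing approximate differential privacy, and treating several products \citep{HS} remain open.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:rep}}

Let $\mu$ be the unconditional law of the segment. Privacy implies that each $\M(\cdot\mid v)$ is absolutely continuous with respect to $\mu$. Choose a jointly measurable density $g(s,v)$. For all $v,v'$, we have $g(s,v)\le\Lambda g(s,v')$ for $\mu$-almost every $s$. Let $\underline g(s)$ be the $F$-essential infimum of $g(s,\cdot)$. By Fubini's theorem, $\underline g\le g\le\Lambda\underline g$ almost everywhere. Also $\underline g>0$ almost everywhere, because $\int g(s,v)F(dv)=1$. Take $m=\underline g\mu$ and $h=g/\underline g$, redefined on a null set if necessary. The converse is immediate. \qed

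\subsection{Proof of Proposition~\ref{prop:two}}

Merging segments that have the same price preserves both privacy and optimality of the price. So let $b_i$ be the probability that value $v_i$ is charged $v_1$. The low price is optimal in its segment if and only if $b_2\le ub_1$. In that case $b_2\le b_1$, the high price is optimal in the other segment, and privacy reduces to $b_1\le\Lambda b_2$ and $1-b_2\le\Lambda(1-b_1)$.

If $u<1/\Lambda$, these three inequalities force $b_1=b_2=0$. Otherwise they define the triangle with vertices $(0,0)$, $\frac1{\Lambda+1}(\Lambda,1)$, and $\frac{\Lambda-1}{\Lambda-u}(1,u)$. The claim follows from $(U_c,U_p-\pi^*)=\alpha^*(v_2-v_1)(b_2,\,ub_1-b_2)$. \qed

\subsection{Proof of Lemma~\ref{lem:index}}

The function \eqref{eq:pt} is upper semicontinuous, tends to $-\infty$ at zero, and tends to $0$ at infinity. For $t<1$ it is positive at $p^*$, so it has a smallest maximizer. For $t=1$ its maximizers are the monopoly prices, so $p(1)=p^*$.

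Let $t'<t$. Optimality of $p(t')$ and $p(t)$ gives
\begin{equation}\label{eq:sandwich}
t'\pi^*\Big(\frac1{p(t')}-\frac1{p(t)}\Big)\le D(p(t'))-D(p(t))\le t\pi^*\Big(\frac1{p(t')}-\frac1{p(t)}\Big),
\end{equation}
so $p(t')\le p(t)$. If $t_n\uparrow t$, then $p(t_n)$ increases to a limit that is at most $p(t)$. Since $D$ is left-continuous, this limit maximizes \eqref{eq:pt}, so it equals $p(t)$. This proves the first assertions.

For $p\ge p^*$ we have $N(p)=D(p)\le\pi^*/p$, with equality at $p^*$. Now let $1/\Lambda\le t'<t\le1$. On $[p(t'),p(t))$ we have $t'\le w<t$. Hence optimality of $p(t)$ gives
\[
N(p)-N(p(t))\le\frac{t}{t'}\,\pi^*\Big(\frac1p-\frac1{p(t)}\Big)\qquad\text{for }p\in[p(t'),p(t)],
\]
and the first inequality in \eqref{eq:sandwich} gives
\[
N(p(t'))-N(p(t))\ge\frac{t'}{t}\,\pi^*\Big(\frac1{p(t')}-\frac1{p(t)}\Big).
\]
Sum these inequalities along a finite partition of $[t_0,1]$, where $t_0\ge1/\Lambda$, and let the ratios of consecutive points tend to one. We obtain $N(p)\le\pi^*/p$ on $[p(t_0),p^*]$, with equality at $p(t_0)$.

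Finally, let $p<p_\eps$. Then $w=1/\Lambda$ on $[p,p_\eps)$, and optimality of $p_\eps$ gives
\[
N(p)-N(p_\eps)=\Lambda\big(D(p)-D(p_\eps)\big)\le\pi^*\Big(\frac1p-\frac1{p_\eps}\Big).
\]
Since $N(p_\eps)=\pi^*/p_\eps$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:unit}}

\paragraph{Part (i).} Suppose $p_s<p_\eps$. By $h_s\le\Lambda$, \eqref{eq:obey}, and \eqref{eq:range},
\[
\Lambda\big(D(p_s)-D(p_\eps)\big)\ge D_s(p_s)-D_s(p_\eps)\ge\pi^*\Big(\frac1{p_s}-\frac1{p_\eps}\Big).
\]
Then $p_s$ maximizes \eqref{eq:pt} at $t=1/\Lambda$, although $p_\eps$ is the smallest maximizer. This is a contradiction. Hence $U_c+U_p\le\E[v\one(v\ge p_\eps)]=U_c^0+\pi^*+G_\eps$. Now use $U_p\ge\pi^*$.

\paragraph{Part (ii).} If $1/\Lambda\le t\le w\le1$, then $1\le\Lambda t/w\le\Lambda$. So $1\le h\le\Lambda$. Since $\Lambda\kappa=1+\kappa$, every $w\in[1/\Lambda,1]$ satisfies
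\begin{equation}\label{eq:mass}
\int_{[1/\Lambda,w]}\Lambda t\,m(dt)=w^{1+\kappa},\qquad m((w,1])=1-w^\kappa.
\end{equation}
Therefore $\int h_t(v)\,m(dt)=w(v)^\kappa+1-w(v)^\kappa=1$, and $\M^\star$ is $\eps$-private.

We have $h_t(v)\le\Lambda t/w(v)$ for all $v$, with equality when $v\ge p(t)$. Lemma~\ref{lem:index} now gives
\[
pD_t(p)\le\Lambda t\,pN(p)\le\Lambda t\pi^*,
\]
with equality throughout at $p=p(t)$. Thus $p(t)$ is optimal, $p(t)\le p^*$, and $\pi_t=\Lambda t\pi^*$. By \eqref{eq:mass} with $w=1$, we get $U_p=\pi^*$.

A consumer buys if and only if $t\le u(v)$. If $v<p_\eps$, she never buys. If $v\ge p_\eps$, then $w(v)=u(v)$, and by \eqref{eq:mass} she buys with probability $u(v)^\kappa\ge\Lambda^{-\kappa}=e^{-\eps/(e^\eps-1)}$. This probability is one for $v\ge p^*$. Subtracting $\pi^*$ from total surplus gives the formula for $U_c$.

\paragraph{Part (iii).} Let $\ell(v)$ be the probability that value $v$ does not buy. We claim that $\ell(v)\le1/(\Lambda w(v))$. For $v<p_\eps$, both sides equal one. For $v\ge p_\eps$, note that $u(1-u^\kappa)$ is maximized over $[0,1]$ at a point where $1-u^\kappa=\kappa/(1+\kappa)=1/\Lambda$. Its maximum is therefore at most $1/\Lambda$, which proves the claim.

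By the claim and Lemma~\ref{lem:index}, every $p<p^*$ satisfies
\[
\int_{[p,p^*)}\ell\,dF\le J(p):=\min\Big\{1-q^*,\ \frac{\pi^*}{\Lambda}\Big(\frac1p-\frac1{p^*}\Big)\Big\}.
\]
The two terms in the minimum agree at the point $p_0$ with $p^*/p_0=1+\Lambda(1-q^*)/q^*$. Using $p_0(1-q^*)=(\pi^*/\Lambda)(1-p_0/p^*)$, we find
\[
W-\pi^*-U_c=\int_{[0,p^*)}v\,\ell(v)\,F(dv)\le\int_0^{p^*}J(p)\,dp=\frac{\pi^*}{\Lambda}\ln\frac{p^*}{p_0}=\psi_\eps.
\]

For exactness, fix $\eta\in(0,1)$ and consider the market with $D(p)=q^*+(1-\eta)J(p)$ on $(0,p^*]$ and $D=0$ above $p^*$. Any remaining mass is placed at zero. For $p<p^*$ we have
\[
D(p)-\frac{\pi^*}{\Lambda p}<q^*-\frac{\pi^*}{\Lambda p^*}.
\]
This implies $D(p)<\pi^*/p$, so $p^*$ is the unique monopoly price. It also implies $p_\eps=p^*$. By part (i), every private segmentation gives $U_c=0$. On the other hand, $W-\pi^*=(1-\eta)\psi_\eps$. Let $\eta\to0$. \qed

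\paragraph{Corollary~\ref{cor:unit}.} For values in $[0,1]$ we have $\pi^*\le q^*$, and the markets just constructed with $p^*=1$ have $\pi^*=q^*$. This gives the formula. The upper bound follows from $q\ln(1+\Lambda(1-q)/q)\le q\ln(\Lambda/q)\le\eps+1/e$. For the asymptotic lower bound, take $q=1-1/\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact}}

If $p_\eps=p^*$, the result follows from Theorem~\ref{thm:main}(i). Otherwise, for $t\ge1/\Lambda$ the maximizer $p(t)$ lies in $[p_\eps,p^*]$, and the derivative of \eqref{eq:pt} on this interval is $(t\pi^*-p^2f(p))/p^2$. It follows that $p_\eps^2f(p_\eps)/\pi^*\ge1/\Lambda$ and that $u(v)=v^2f(v)/\pi^*$ on the interval.

Put $\rho(v):=v^2P'(v)$. Differentiating $u^{1+\kappa}P$ gives $uP'+(1+\kappa)u'P=\kappa u/v$, or equivalently $\Lambda(uP)'=u/v+uP'$. Multiplying by $\pi^*$ and integrating, we obtain
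\begin{equation}\label{eq:dual}
\Lambda\pi^*u(p)P(p)=\int_{p_\eps}^p\big(v+\rho(v)\big)\,F(dv)\qquad\text{for }p\in[p_\eps,p^*].
\end{equation}

Take any private segmentation and any segment $s$, and let $p:=\min\{p_s,p^*\}\ge p_\eps$. We have $\pi_s\le\Lambda\pi^*u(p)$. For $p=p^*$ this is \eqref{eq:range}, and for $p<p^*$ it follows from \eqref{eq:obey} on letting $x\downarrow p$. Since $h_s\ge1$ and $\rho\ge0$, equation \eqref{eq:dual} gives
\[
\int_{p_\eps}^p(v+\rho)\,h_s\,dF\ge\pi_sP(p).
\]
Since $\rho$ is nonnegative and nonincreasing, it is a mixture of indicators of intervals $[p,x)$ on $[p,p^*)$. So \eqref{eq:obey} gives
\[
\int_p^{p^*}\rho\,h_s\,dF\ge\pi_s\int_p^{p^*}\frac{\rho(v)}{v^2}\,dv=\pi_s\big(P(p^*)-P(p)\big).
\]
Add the two inequalities and integrate against $m$. If $L$ denotes the surplus lost on values in $[p_\eps,p^*)$, we obtain
\[
L+\int_{p_\eps}^{p^*}\rho\,dF\ge U_pP(p^*)\ge\pi^*P(p^*).
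\]
By \eqref{eq:dual}, the integral equals $\Lambda\pi^*P(p^*)-G_\eps$. Therefore
\[
G_\eps-L\le(\Lambda-1)\pi^*P(p^*)=\int_{p_\eps}^{p^*}v\,u(v)^\kappa\,F(dv).
\]
Nobody below $p_\eps$ buys, so total surplus is at most its value under $\M^\star$. Since $\M^\star$ also minimizes $U_p$, it maximizes $U_c$. \qed

\paragraph{Corollary~\ref{cor:exact}.} In both cases the first-order condition $p^*f(p^*)=q^*$ gives $(p^*)^2f(p^*)=\pi^*$. For a power law, $u(v)=(v/p^*)^{a+1}$. With $\gamma:=(a+1)(1+\kappa)>1$, we get $\rho(v)=\kappa v(p_\eps/v)^\gamma$, which is positive and decreasing.

In a smooth market, $p_\eps\to p^*$ as $\eps\to0$ by left-continuity, and the derivative of $v^2f(v)$ at $p^*$ is $p^*c>0$. So for small $\eps$ the first hypothesis of the theorem holds, and $\eta(v):=vu'(v)/u(v)$ is continuously differentiable and bounded away from zero. Substituting $dx/x=du/(\eta u)$ in the definition of $P$ gives, uniformly on $[p_\eps,p^*]$,
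\[
\Lambda\eta(v)P(v)=(1+o(1))\Big(1-\big(u(p_\eps)/u(v)\big)^{1+\kappa}\Big).
\]
Hence $P$ is bounded, and $n:=1-\Lambda\eta P\ge\Lambda^{-1-\kappa}-o(1)=1/e-o(1)$. The differential equation for $P$ gives $vP'=\kappa n$. Thus $\rho=\kappa vn>0$ and
\[
\rho'/\kappa=-(\Lambda\kappa\eta-1)\,n-\Lambda v\eta'P.
\]
This is negative for small $\eps$, because $\kappa\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:producer}}

Under interval randomized response, charging $p_j$ after report $j$ earns the ratio in \eqref{eq:producer}. Optimal pricing earns at least as much.

For the upper bound we use a grid with a uniformly random offset, a standard rounding device \citep[see, e.g.,][]{JL}. Let $V$ be the value of \eqref{eq:producer}, and take any private segmentation. Let $M\in[1/\Lambda,1]$ be the total mass of $m$, and put $d:=\kappa(1-M)\le M$. If $d=0$, the segmentation is uninformative and $U_p=\pi^*\le V$. So assume $d>0$.

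Let $y:(0,M)\to(0,\infty)$ be the nondecreasing rearrangement of the prices $p_s$ under $m$, and let $x(v):=m\{s:p_s\le v\}$. The measure $(h_s(v)-1)m(ds)$ has mass $(\Lambda-1)d$ and density at most $\Lambda-1$. It contributes most to the payment of value $v$ when it is concentrated on the highest prices that $v$ accepts. So the expected payment of $v$ is at most
\begin{equation}\label{eq:window}
\int_0^{x(v)}y+(\Lambda-1)\int_{(x(v)-d)_+}^{x(v)}y.
\end{equation}
For $\xi\in(0,d)$, list the prices $y(\xi),y(\xi+d),\dots$ whose arguments lie in $(0,M)$. Call them $p_1(\xi)\le\dots\le p_{k(\xi)}(\xi)$. For almost every $\xi$, the window in \eqref{eq:window} contains the argument of the last listed price that $v$ accepts, if there is one, and no other argument from the list. Hence \eqref{eq:window} equals
\[
\int_0^d\Big[\sum_jp_j(\xi)\one(p_j(\xi)\le v)+(\Lambda-1)\max_j\,p_j(\xi)\one(p_j(\xi)\le v)\Big]d\xi.
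\]
The expectation of the bracket over $v$ is the numerator in \eqref{eq:producer}. Therefore
\[
U_p\le V\int_0^d\big(k(\xi)+\Lambda-1\big)\,d\xi=V\big(M+(\Lambda-1)d\big)=V.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:weak}}

\paragraph{Part (i).} By convexity it suffices to approximate the three vertices. For $R$, use Corollary~\ref{cor:unit} and $(\eps+1/e)e^{-\eps}\le2e^{-\eps/2}$. For $Q$, use interval randomized response with $k=\lceil\sqrt\Lambda\rceil$ and $p_j=(j-1)/k$. It gives
\[
0\le U_c\le W-U_p\le\frac1k+\frac{k}{k+\Lambda-1}\le\frac2{\sqrt\Lambda}.
\]

For $T$, we build $k:=\lfloor\sqrt\Lambda\rfloor$ segments that each earn $\pi^*/k$. Put $\beta:=k/\Lambda<1$ and, for $p>0$,
\[
Z(p):=(1-\beta)D(p),\qquad\zeta(p):=\frac{\pi^*}p-\beta D(p),\qquad Y(p):=\min_{0<x\le p}\zeta(x).
\]
The functions $\zeta$ and $Y$ are lower semicontinuous, and $Y$ is nonincreasing. We have $Z(p)\le(1-\beta)\pi^*/p\le Y(p)$, with equality throughout at $p^*$. Define
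\[
H_j(p):=\sup_{x\ge p}\Big(Z(x)-\frac jkY(x)\Big)_+\quad(0\le j\le k),\qquad Z_j:=H_{j-1}-H_j\quad(1\le j\le k).
\]
Then $H_0=Z$ and $H_k=0$, so $\sum_jZ_j=Z$. Also $0\le Z_j\le Y/k$.

Each $Z_j$ is nonincreasing. Indeed, let $p'<p$. If $H_j(p')=H_j(p)$, then $Z_j(p')\ge Z_j(p)$ because $H_{j-1}$ is nonincreasing. Otherwise the supremum defining $H_j(p')$ can be taken over $[p',p)$, where $Y\ge Y(p)$. This gives $Z_j(p')\ge Y(p)/k\ge Z_j(p)$.

It follows that $Z_j(p)=\int_{[p,\infty)}g_j\,dF$ for nonnegative functions $g_j$ with sum $1-\beta$. Send value $v$ to segment $j$ with probability $1/\Lambda+g_j(v)$. These probabilities sum to one and lie in $[1/\Lambda,1]$, so the segmentation is $\eps$-private. The mass of consumers in segment $j$ who accept price $p$ is
\begin{equation}\label{eq:Tdemand}
Z_j(p)+\frac\beta kD(p)\le\frac{\zeta(p)+\beta D(p)}k=\frac{\pi^*}{kp}.
\end{equation}

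Let $a_0:=1$, and for $j\ge1$ let $a_j$ be the largest $p$ with $Z(p)\ge\frac jkY(p)$. It exists by semicontinuity, and $1\ge a_1\ge\dots\ge a_k\ge p^*$. The function $Z_j$ vanishes above $a_{j-1}$. For $r\le j/k$ and $x>a_j$,
\[
Z(x)-rY(x)\le\Big(\frac jk-r\Big)Y(a_j)\le Z(a_j)-rY(a_j).
\]
So the suprema defining $H_{j-1}(a_j)$ and $H_j(a_j)$ are both attained at $a_j$, and $Z_j(a_j)=Y(a_j)/k$.

Choose $b_j\le a_j$ with $\zeta(b_j)=Y(a_j)$. Then $Z_j(b_j)\ge\zeta(b_j)/k$, so \eqref{eq:Tdemand} is an equality at $b_j$. Hence $b_j$ is an optimal price in segment $j$, and $U_p=\pi^*$.

On $[b_j,a_j]$ we have $Z_j\le\zeta(b_j)/k$. Moreover $a_j\zeta(b_j)\le\pi^*$, so $(a_j-b_j)\zeta(b_j)\le\beta b_jD(b_j)$. On $[a_j,a_{j-1}]$ we have $Z_j(p)\le\pi^*/(kp)$. Consumer utility in segment $j$ is the integral of its demand above $b_j$, so it is at most
\[
\frac\beta k\Big(b_jD(b_j)+\int_{b_j}^1D\Big)+\frac{\pi^*}k\ln\frac{a_{j-1}}{a_j}\le\frac\beta k+\frac{\pi^*}k\ln\frac{a_{j-1}}{a_j}.
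\]
Sum over $j$ and use $\pi^*\ln(1/p^*)\le p^*\ln(1/p^*)\le1/e$. We get $U_c\le k/\Lambda+1/(ek)\le2/\sqrt\Lambda$.

\paragraph{Part (ii).} The function $D_s$ is $\Lambda B$-Lipschitz, and it dominates the $B$-Lipschitz function $D$. Therefore
\[
\int_{p_s}^\infty D_s\ge\max\Big\{\frac{D_s(p_s)^2}{2\Lambda B},\ \frac{D(p_s)^2}{2B}\Big\}\ge\frac{D_s(p_s)D(p_s)}{2B\sqrt\Lambda}.
\]
Integrate against $m$, and note that $D(p_s)\ge D(v)$ for every consumer who buys. This gives
\[
U_c\ge\frac{\E[D(v)\one(\text{trade})]}{2B\sqrt\Lambda}.
\]
The variable $D(v)$ is uniform on $[0,1]$, and the probability of trade is at least $U_p\ge\pi^*$. So the expectation is at least $(\pi^*)^2/2$. \qed

\subsection{Proof of Theorem~\ref{thm:strong}}

We first solve a problem that does not involve the market, and then show that it is the limit of ours.

\paragraph{Step 1: The local problem.} A \emph{local segment} is a triple $(A,a,y)$, where $A\in[0,1]$, $a:\mathbb R\to[0,1]$ is measurable, and $y$ maximizes
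\[
r(y):=\int_0^y\big(A-a(t)-t\big)\,dt.
\]
Comparing $y$ with nearby points gives $A-1\le y\le A$. A \emph{local segmentation} is a random local segment with $\E[a(t)]=\E[A]$ for all $t$. Its \emph{outcome} is $(x,g):=(-\E[y],\E[r(y)])$. The set of outcomes is convex. It is also symmetric in $x$, because the reflection $(A,a(t),y)\mapsto(1-A,1-a(-t),-y)$ preserves local segments and their values $r(y)$. We show that this set is $\mathcal K$.

\paragraph{Step 2: Constructions.} Fix $z\in[0,1]$, and use the two local segments
\[
(0,\one(t<z),-1)\qquad\text{and}\qquad(1,\one(t\ge z),z)
\]
with equal probabilities. Their values are $1/2$ and $z-z^2/2$. So $x=(1-z)/2$ and $g=1/2-x^2$.

Next fix $\tau\in[0,1]$. With probability $\tau/(1+\tau)$, use $(1,\one(t\ge0),0)$, whose value is zero. With the remaining probability, draw $y\in[-1,-\tau]$ so that the unconditional distribution function is
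\[
\Pr(y\le t)=\frac{e^{t+\tau}}{1+\tau}\qquad\text{for }t\in[-1,-\tau].
\]
For such $y$, let $\bar t$ be the point of $[-1,-\tau]$ closest to $t$, and set
\[
A:=1+y,\qquad a(t):=\begin{cases}(1+y-\bar t)\,\one(y\le\bar t)&\text{if }t<0,\\ A&\text{if }t\ge0.\end{cases}
\]
The derivative $r'$ is positive below $y$, zero on $(y,-\tau)$, equal to $-\tau-t$ on $(-\tau,0)$, and negative above zero. So $y$ is optimal and $r(y)=\tau^2/2$.

For $t<0$, integration by parts gives
\[
\E[a(t)]=\frac{e^{\bar t+\tau}}{1+\tau}-\int_{-1}^{\bar t}\frac{e^{t'+\tau}}{1+\tau}\,dt'=\frac{e^{\tau-1}}{1+\tau}.
\]
The mean of $A$ is the same number. Indeed, $A$ is smaller by $\tau$ than $1+y+\tau$ on an event of probability $1/(1+\tau)$, and the first segment contributes $\tau/(1+\tau)$ to the mean. For $t\ge0$ we have $a(t)=A$ in every segment. This is therefore a local segmentation, and its outcome is
\[
x=1-\frac{e^{\tau-1}}{1+\tau},\qquad g=\frac{\tau^2}{2(1+\tau)}.
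\]
By symmetry and convexity, every point of $\mathcal K$ is an outcome.

\paragraph{Step 3: Matching inequalities.} Let $b\in[0,1]$ and $t_0:=-b+b^2/4$. Every local segment satisfies
\begin{equation}\label{eq:cert1}
r(y)-by-\int_0^{t_0}(A-a)\le|y-t_0|-\frac{y^2}2-by\le\frac12+\frac{b^2}4.
\end{equation}
For the last inequality, the middle expression is maximized at $y=1-b$ over $y\ge t_0$, and at $y=-1$ over $-1\le y\le t_0$. Both maxima equal $1/2+b^2/4$.

Now let $\tau\in[0,1]$ and $\beta:=2e^{\tau-1}/(2+\tau)\le1$. Define $\lambda(t):=e^{-1-t}$ on $[-1,-\tau]$ and $\lambda(t):=\beta$ on $(-\tau,0]$. Then $\lambda-\beta$ is nonnegative and nonincreasing. We claim that every local segment satisfies
\begin{equation}\label{eq:cert2}
-y+\beta r(y)+\int_{-1}^0\lambda\,(A-a)\le\int_{-1}^0\lambda=1-\beta+\frac{\beta\tau}2.
\end{equation}
For $y\ge0$, this follows from $r(y)\le y$ and $A-a\le1$. For $y\le0$, the left side equals
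\[
-y+\int_{-1}^y\lambda\,(A-a)+\int_y^0(\lambda-\beta)\,r'+\int_y^0t\lambda(t)\,dt.
\]
The second integral is nonpositive, since $y$ maximizes $r$ and $\lambda-\beta$ is nonnegative and nonincreasing. Using $A-a\le1+y$ in the first integral, we obtain the upper bound
\[
\phi(y):=-y+(1+y)\int_{-1}^y\lambda+\int_y^0t\lambda(t)\,dt.
\]
Its derivative is $\phi'(y)=-1+\lambda(y)+\int_{-1}^y\lambda$. This vanishes on $(-1,-\tau)$. On $(-\tau,0)$ it equals $\beta(1+\tau+y)-e^{\tau-1}$, which is increasing and has integral zero. Hence $\phi(y)\le\phi(0)=\int_{-1}^0\lambda$, which proves \eqref{eq:cert2}.

When we take expectations in \eqref{eq:cert1} and \eqref{eq:cert2}, the integrals of $A-a$ vanish. Together with the reflected inequalities, this gives
\begin{equation}\label{eq:halfplanes}
g+b|x|\le\frac12+\frac{b^2}4,\qquad|x|+\beta g\le1-\beta+\frac{\beta\tau}2.
\end{equation}
The first is an equality for the construction with $z=1-b$, and the second for the construction with parameter $\tau$. At $\tau=0$, the second inequality and $g\ge0$ give $|x|\le1-1/e$. Thus \eqref{eq:halfplanes} and $g\ge0$ describe exactly $\mathcal K$.

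\paragraph{Step 4: Expansion.} Put $\delta:=\Lambda-1\sim\eps$ and $\ell:=\delta q^*/c$. For any private segmentation, write $h_s=1+\delta\alpha_s$ with $\alpha_s\in[0,1]$. Define
\[
A_s:=\frac1{q^*}\int_{[p^*,\infty)}\alpha_s\,dF,\qquad a_s(t):=\alpha_s(p^*+\ell t),\qquad y_s:=\frac{p_s-p^*}{\ell},
\]
and let $r_s$ be the corresponding function from Step 1. All error terms below are uniform over segmentations and segments.

We have $\Rev(p_s)\ge\pi^*/\Lambda$, so uniqueness of the monopoly price implies $p_s\to p^*$. Near $p^*$, the function $pD_s(p)$ is absolutely continuous, with derivative
\[
\Rev'(p)+\delta\Big(\int_{[p,\infty)}\alpha_s\,dF-p\,\alpha_s(p)f(p)\Big)=\Rev'(p)+O(\delta).
\]
Since $c>0$, it follows that $|y_s|\le C$ for some constant $C\ge2$. Using $p^*f(p^*)=q^*$, the derivative at $p=p^*+\ell t$ with $|t|\le C$ equals $c\ell\,(A_s-a_s(t)-t+o(1))$. Integrating, we find for $|y|\le C$ that
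\begin{equation}\label{eq:expand}
(p^*+\ell y)D_s(p^*+\ell y)-p^*D_s(p^*)=\sigma\delta^2\big(r_s(y)+o(1)\big).
\end{equation}
In particular, $y_s$ maximizes $r_s$ on $[-C,C]$ up to an error $o(1)$.

Let $\E$ denote averaging under $m$, normalized by its total mass $1-O(\delta)$. The integral $\int\alpha_s(v)\,m(ds)$ is the same for $F$-almost all $v$, so $\E[a_s(t)]=\E[A_s]$ for almost all $t\in[-C,C]$. Total surplus exceeds its level under uniform pricing by
\[
\int\!\!\int_{p_s}^{p^*}v\,h_s(v)f(v)\,dv\,m(ds)=\sigma\delta\big(-\E[y_s]+o(1)\big).
\]
Combining this with \eqref{eq:expand} and $\int p^*D_s(p^*)\,m(ds)=\pi^*$, we obtain
\begin{equation}\label{eq:limit}
\frac{U_c-U_c^0}{\sigma\eps}=-\E[y_s]+o(1),\qquad\frac{U_p-\pi^*}{\sigma\eps^2}=\E[r_s(y_s)]+o(1).
\end{equation}

\paragraph{Step 5: Every limit point lies in $\mathcal K$.} The outer inequalities in \eqref{eq:cert1} and \eqref{eq:cert2}, and their reflections, hold for $(A_s,a_s,y_s)$ up to a uniform error $o(1)$. Suppose not, and take a sequence of triples that violate one of them by a fixed amount as $\eps\to0$. Pass to a subsequence along which $A$ and $y$ converge and $a$ converges weak-$*$ on $[-C,C]$. Then $r$ converges uniformly on $[-C,C]$, and the limiting $y$ maximizes the limiting $r$ there. For any extension of $a$ to $\mathbb R$, this maximizer is global, because $r$ increases below $-1$ and decreases above $1$. So the limit is a local segment that violates the inequality, which contradicts Step 3.

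By \eqref{eq:limit}, the rescaled sets are bounded and all their limit points satisfy \eqref{eq:halfplanes}. They also satisfy $g\ge0$, since $U_p\ge\pi^*$.

\paragraph{Step 6: Every point of $\mathcal K$ is a limit.} Take a local segmentation with the desired outcome, and let $\theta:=\E[A]$. We first remove ties. Fix a small $\eta>0$. With probability $\eta$, replace the segment by an auxiliary triple with $A=a\equiv\theta$ and a standard normal label $y$. Let $\rho:=1-2\eta$, and let $\Gamma$ be the distribution function of $\rho y$ over all triples, so that $0<\Gamma<1$ everywhere. Replace each pair $(A,a)$ by
\[
\tilde A:=\rho A+\eta,\qquad\tilde a(t):=\rho\,a(t/\rho)+\eta+\eta\big(\one(t\ge\rho y)-\Gamma(t)\big).
\]
These take values in $[0,1]$ and have the common mean $\tilde\theta:=\rho\theta+\eta$. The new objective is
\[
\tilde r(y')=\rho^2r(y'/\rho)-\eta\int_0^{y'}\big(\one(t\ge\rho y)-\Gamma(t)\big)\,dt.
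\]
For every non-auxiliary triple, $\rho y$ is its unique maximizer.

Now define an $\eps$-private segmentation whose segments are these triples. Let $m$ be their distribution divided by $1+\delta\tilde\theta$, and put
\[
h(v):=\begin{cases}1+\delta\,\tilde a\big((v-p^*)/\ell\big)&\text{if }|v-p^*|\le C\ell,\\ 1+\delta\tilde A&\text{otherwise.}\end{cases}
\]
Price each segment at its smallest optimal price. In Step 4 this gives $A_s=\tilde A+O(\ell)$ and $a_s=\tilde a$ on $[-C,C]$. By \eqref{eq:expand} and uniqueness of the maximizer, $y_s\to\rho y$ in every non-auxiliary segment as $\eps\to0$. The auxiliary segments have probability $\eta$, and their $y_s$ and $r_s(y_s)$ are bounded. By \eqref{eq:limit} and bounded convergence, the rescaled utilities are eventually within $O(\eta)$ of the desired outcome.

Since $\eta$ is arbitrary and $\mathcal K$ is compact, this and Step 5 give convergence in Hausdorff distance. \qed

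\end{document}
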